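\documentclass[11pt]{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Rigidity of Fano generalized Bott manifolds]{Strong cohomological rigidity of Fano generalized Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every graded isomorphism between the integral cohomology rings of two Fano generalized Bott manifolds comes from a diffeomorphism. If it preserves the first Chern class, then it comes from an isomorphism of varieties.
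\end{abstract}
\maketitle

\section{Introduction}
A \emph{generalized Bott tower} of height $n$ consists of fiber bundles
\begin{equation}\label{eq:tower}
	B_n \longrightarrow B_{n-1} \longrightarrow \cdots \longrightarrow B_1 \longrightarrow B_0 = \{\text{a point}\}
\end{equation}
in which $B_j = \PP(V_j)$ is the space of lines in a direct sum $V_j$ of $d_j \geq 2$ holomorphic line bundles over $B_{j-1}$. The smooth projective toric variety $B_n$ is a \emph{generalized Bott manifold}. It is a \emph{Bott manifold} when every $d_j$ equals $2$.

Masuda and Suh~\cite{MS} asked whether a toric manifold is determined topologically by its cohomology ring, and these towers have been the main testing ground. Choi, Masuda and Suh~\cite{CMS} gave a positive answer in height two, where Choi and Park~\cite{CP} later realized every ring isomorphism by a diffeomorphism. Choi, Hwang and Jang~\cite{CHJ} obtained this strong form of rigidity for all Bott manifolds. For toric manifolds in general the answer is negative, by recent examples of Fu, Gong, Ivanov and Li~\cite{FGIL}. Attention thus turns to special classes, and in particular to the following problem, studied by Higashitani, Kurimoto and Masuda~\cite{HKM}.

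\medskip
\noindent
{\bf Cohomological rigidity problem for toric Fano manifolds.}
Does the graded integral cohomology ring determine a toric Fano manifold up to diffeomorphism?

\medskip
The answer is known to be positive in complex dimension at most four and for large Picard number~\cite{HKM, Choi}. A companion conjecture of Cho, Lee, Masuda and Park \cite[Conjecture~1.4]{CLMP} says that the ring together with the first Chern class determines the variety. They proved it for Fano Bott manifolds~\cite{CLMP} and in Picard number two~\cite{CLMP2}.

For Fano towers of arbitrary height, rigidity was proved by Higashitani and Kurimoto~\cite{HK} when all $d_j = 2$, and very recently by Higashitani and Tu~\cite{HT} when all $d_j \geq 3$. Both proofs match the two fans up to signs of the ray generators, and examples in~\cite{HT} show that such a matching can fail once the bound $d_j \geq 3$ is dropped.

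Here we solve the problem for all Fano generalized Bott manifolds, in the strong form and with no condition on the fibers. Cohomology has integer coefficients unless we indicate otherwise.

\begin{theorem}[Strong cohomological rigidity for Fano generalized Bott manifolds]\label{thm:scr}
If $B$ and $B'$ are Fano generalized Bott manifolds, then every graded ring isomorphism $\phi \colon H^\ast(B) \to H^\ast(B')$ equals $\Phi^\ast$ for some diffeomorphism $\Phi \colon B' \to B$.
\end{theorem}

The strategy is taken from Choi, Hwang and Jang~\cite{CHJ}: modify the isomorphism by realizable moves until it respects all but the last one or two stages of the towers. We achieve this in Theorem~\ref{thm:main}. For Bott manifolds the argument is then completed by theorems of Ishida~\cite{Ishida, Ishida2}, which do not cover fibers of higher dimension. We replace them with two facts. The bundles that can occur in a Fano tower are determined by their Chern characters (Lemma~\ref{lem:bundle}), and the remaining two-stage isomorphisms are realized by means of a quaternionic structure (Lemmas~\ref{lem:swap} and~\ref{lem:symplectic}).

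The same lemmas prove the conjecture of Cho, Lee, Masuda and Park as soon as one of the two varieties is a generalized Bott manifold. We make no claim about other toric Fano manifolds.

\begin{theorem}\label{thm:c1}
Let $B$ be a Fano generalized Bott manifold and $X$ any toric Fano manifold. Every graded ring isomorphism $H^\ast(B) \to H^\ast(X)$ is induced by a diffeomorphism. If it sends $c_1(B)$ to $c_1(X)$, then it is induced by an isomorphism of varieties.
\end{theorem}

\section{Preliminaries}\label{sec:preliminary}
This section recalls the Fano criterion and constructs the bundle isomorphisms and diffeomorphisms from which all others will be assembled.

\subsection{Notation}
Let $B = B_n$ be as in~\eqref{eq:tower}. We regard $H^\ast(B_j)$ as a subring of $H^\ast(B)$ and omit pullbacks. The line bundle with first Chern class $\lambda$ is written $\gamma^\lambda$. A \emph{split bundle} $\bigoplus_k \gamma^{\lambda_k}$ is specified by the multiset of its \emph{roots} $\lambda_k$, so ring homomorphisms can be applied to split bundles. The symbol $\cong$ means isomorphism of smooth complex vector bundles.

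Write
\[
	W_j := V_j \otimes \mathcal{O}(1) = \bigoplus_{k=1}^{d_j} \gamma^{D_{jk}}.
\]
The tautological inclusion is a nowhere vanishing section of $W_j$, and $D_{jk}$ is dual to the zero set of its $k$th component. The projective bundle formula gives
\begin{equation}\label{eq:coh}
	H^\ast(B) = \Sym H^2(B) / (f_1, \dots, f_n), \qquad f_j = \prod_{k} D_{jk}.
\end{equation}
Taking coefficientwise maxima stage by stage, we obtain a unique basis $x_1, \dots, x_n$ of $H^2(B)$ such that
\begin{equation}\label{eq:basis}
	D_{jk} = x_j - \sum_{i<j} a^i_{jk} x_i, \qquad \min_k a^i_{jk} = 0.
\end{equation}
We tensor $V_j$ by a line bundle so that $\mathcal{O}(1) = \gamma^{x_j}$. Let $\ell_1, \dots, \ell_n$ be the dual basis, and put
\[
	F_j := H^2(B_j; \Q), \qquad z_j := \frac{1}{d_j} \sum_k D_{jk}, \qquad \alpha_j := D_{j1} - D_{j2} \quad \text{if } d_j = 2.
\]
We call $z_j$ the \emph{center} of stage $j$. Note that $c_1(B) = \sum_j d_j z_j$. We write $i \to j$ if $a^i_{jk} \neq 0$ for some $k$, and call $i$ a \emph{top} stage if there is no such $j$.

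For a split bundle $E$ with roots $\lambda_k$, set
\[
	w_i(E) := \sum_k \Bigl( \max_r \ell_i(\lambda_r) - \ell_i(\lambda_k) \Bigr),
\]
so that $w_i(V_j) = \sum_k a^i_{jk}$. By Batyrev's criterion \cite[Proposition~2.3.6]{Bat99} (see also \cite{Suyama} and \cite[Section~2.2]{HT}), $B$ is Fano if and only if
\begin{equation}\label{eq:fano}
	\sum_{j>i} w_i(V_j) \leq d_i - 1 \quad \text{for all } i.
\end{equation}

\begin{definition}
	A split bundle $E$ over $B$ is \emph{small} if $w_i(E) + \sum_{j>i} w_i(V_j) \leq d_i - 1$ for all $i$.
\end{definition}
Thus, if $B$ is Fano, then $B_{n-1}$ is Fano and $V_n$ is small over it.

\begin{lemma}\label{lem:small}
	Let $E$ be small over $B$.
	\begin{enumerate}
		\item Let $x \in H^2(B)$ satisfy $\ell_n(x) = \pm 1$, and write $E = \bigoplus_{a \in \Z} E_a \otimes \gamma^{ax}$ with $E_a$ split over $B_{n-1}$. Then each $E_a$ is small over $B_{n-1}$.
		\item If $d_n = 2$, then the image of $E$ under $H^\ast(B) \to H^\ast(B)/(D_{nk}) = H^\ast(B_{n-1})$ is small over $B_{n-1}$ for $k=1,2$.
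	\end{enumerate}
\end{lemma}
\begin{proof}
	The number $w_i$ is unchanged by tensoring with a line bundle and does not increase when summands are deleted. This gives (1). The map in (2) sends $\lambda$ to $\lambda - \ell_n(\lambda) D_{nk}$, on which $\ell_i$ takes the value $\ell_i(\lambda) + a^i_{nk} \ell_n(\lambda)$. Since $w_n(E) \leq 1$, the value of $w_i$ on the image is at most $w_i(E) + a^i_{nk} \leq w_i(E) + w_i(V_n)$.
\end{proof}

The data of a second tower $B'$ carry primes. As in~\cite{CHJ}, an isomorphism $\phi \colon H^\ast(B) \to H^\ast(B')$ is \emph{$k$-stable} if $\phi(F_k) = F'_k$. It then restricts to an isomorphism $H^\ast(B_k) \to H^\ast(B'_k)$. We write $\xi \propto \eta$ when $\xi$ is a nonzero rational multiple of $\eta$.

\subsection{Realizable isomorphisms}
The ring isomorphisms that come from diffeomorphisms are called \emph{realizable}. One example is the automorphism acting as $-1$ on $H^2(B)$, which comes from complex conjugation. The next two lemmas adapt the two operations of~\cite{CHJ}.

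\begin{lemma}[Switching]\label{lem:switch}
	Let $J$ be a set of stages such that there is no arrow $p \to i$ with $p \notin J$ and $i \in J$. Then the stages of $B$ can be reordered, keeping the classes $D_{jk}$ and $x_j$, so that those in $J$ come first. The hypothesis holds if the classes $D_{ik}$ with $i \in J$ lie in a subspace of dimension $|J|$.
\end{lemma}
\begin{proof}
	Two consecutive stages not joined by an arrow form a fiber product and can be interchanged. This proves the first assertion. For the second, the classes $D_{i1}$ with $i \in J$ form a basis of the subspace. So for $i \in J$ the differences $D_{ik} - D_{i1} \in F_{i-1}$ are combinations of the $D_{i'1}$ with $i' \in J$ and $i' < i$. By induction on $i$, they involve no $x_p$ with $p \notin J$. For such $p$ the number $a^p_{ik}$ is independent of $k$, hence zero by~\eqref{eq:basis}.
\end{proof}

We call a complex vector bundle \emph{symplectic} if it has a smooth nondegenerate complex bilinear alternating form with values in a line bundle $L$. If its rank is $2m$, then its first Chern class is $m c_1(L)$.

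\begin{lemma}[Twisting]\label{lem:twist}
	\leavevmode
	\begin{enumerate}
		\item If $d_n = 2$, $u = D_{n1}$ and $v = D_{n2}$, then $\gamma^{au} \oplus \gamma^{bv} \cong \C \oplus \gamma^{au+bv}$ for all $a, b \in \Z$.
		\item If $d_n = 3$, then $\C \oplus \Lambda^2 W_n \cong W_n \oplus \Lambda^3 W_n$, and this bundle is symplectic.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Powers of the two components of the tautological section, or of their conjugates, give a nowhere vanishing section of $\gamma^{au} \oplus \gamma^{bv}$. This proves (1). In (2) we have $W_n \cong \C \oplus Q$ with $Q$ of rank two. Both bundles are isomorphic to $(\C \oplus \Lambda^2 Q) \oplus Q$, which is symplectic with values in $\Lambda^2 Q$.
\end{proof}

We need a third operation. For $n = 2$, the automorphisms below are among those realized in~\cite{CP}.

\begin{lemma}[Swapping]\label{lem:swap}
	Let $d_n = 2$, $u = D_{n1}$ and $v = D_{n2}$. Suppose that $u - v = c z_{n-1}$ with $c \in \{1, 2\}$ and that $V_{n-1}$ is symplectic. Then each of the eight signed permutations of $u, v$ is induced by a diffeomorphism of $B$ over $B_{n-2}$.
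\end{lemma}
\begin{proof}
	The classes $u$ and $v$ are dual to two disjoint sections of $B \to B_{n-1}$, and the fiberwise antipodal map induces $(u, v) \mapsto (-v, -u)$. It suffices to find a diffeomorphism over $B_{n-2}$ that preserves each section and reverses the coorientation of exactly one. Put $V = V_{n-1}$, let $L$ be the line bundle of values, and reduce the structure group of $V$ to $Sp(m) \cdot U(1)$. We have $2z_{n-1} = 2x_{n-1} + c_1(L)$.

	Let $c = 2$. Let $N \to B_{n-2}$ be the bundle of quaternionic lines in $V$, with tautological complex plane bundle $Q$. Then $\Lambda^2 Q \cong L$ and $B_{n-1} = \PP(Q)$. Over $B_{n-1}$ the bundle $Q$ is the orthogonal sum $\mathcal{O}(-1) \oplus (\mathcal{O}(1) \otimes L)$. Hence $B$ is diffeomorphic to $\PP(Q) \times_N \PP(Q)$, and the two sections become the diagonal and the antidiagonal. Exchange the factors. This preserves the orientation of $B$, is the identity on the diagonal, and reverses the orientation of the antidiagonal, as required.

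	Let $c = 1$. Now $z_{n-1}$ is integral, so after tensoring $V$ by a line bundle we may assume that $\mathcal{O}(1) = \gamma^{z_{n-1}}$ and that $L$ is trivial. Then $V$ is a quaternionic bundle. The manifold $B$ is obtained from $S(V) \times [0,1]$, where $S(V)$ is the unit sphere bundle, by collapsing the Hopf circles at both ends. Choose a smooth path $q(t)$ of unit quaternions equal to $1$ near $t = 0$ and to $\mathbf{j}$ near $t = 1$. The map $(p, t) \mapsto (q(t)p, t)$ descends to a diffeomorphism of $B$. It is the identity near one section and a conjugate linear map of the normal disc bundle of the other.
\end{proof}

\begin{corollary}\label{cor:tau}
	Let $B$ be Fano, and suppose that $d_j = d_k = 2$ and $\alpha_k \propto z_j$. Then $\alpha_k = \pm z_j$, and $H^\ast(B)$ has a realizable involution $\tau$ that sends $z_j$ to $2z_k$ and small bundles to small bundles.
\end{corollary}
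\begin{proof}
	Since $w_j(V_k) = |\ell_j(\alpha_k)| \neq 0$, the inequality~\eqref{eq:fano} shows that $\alpha_k = \pm z_j$ and that $j \to k$ is the only arrow leaving $j$. By switching, we may assume $k = j+1$. Name the classes $D_{k1}, D_{k2}$ as $u, v$ so that $u - v = z_j$. Then $\ell_j(u) = 0$ and $\ell_j(v) = -1$. Every plane bundle is symplectic, so Lemma~\ref{lem:swap} realizes
	\[
		\tau(\lambda) = \lambda + 2\ell_j(\lambda) v
	\]
	on $B_k$. The roots of $V_i$ for $i > k$ lie in $\ker \ell_j$. The diffeomorphism therefore lifts to each later stage, fixing $x_i$, and the same formula holds on $H^2(B)$. We have $\tau(z_j) = u + v = 2z_k$. A small bundle $E$ has $w_j(E) = 0$, so $\tau(E)$ is $E$ tensored by a line bundle.
\end{proof}

By a \emph{move} on $\phi$ we mean a reordering of the stages of $B$ or $B'$, or composition with an involution $\tau$ of Corollary~\ref{cor:tau} on either side.

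\section{Rational tower structures}\label{sec:rational}
In this section we show that the rational cohomology ring determines the centers up to order and scale. For Bott manifolds this is due to Choi, Masuda and Murai \cite[Proposition~4.1]{CMM}. The Fano condition is not needed here.

\subsection{Tower structures}
Let $H$ be a $\Q$-vector space of dimension $n$, placed in degree one, and let $R = \Sym H / I$. We view $\Sym H$ as the ring of polynomial functions on the dual space $H^\vee$. A \emph{tower structure} on $R$ consists of a complete flag $0 = F_0 \subset \dots \subset F_n = H$ and generators $f_j = \prod_{k=1}^{d_j} D_{jk}$ of $I$, for $1 \leq j \leq n$, where $d_j \geq 2$ and the $D_{jk} \in F_j \setminus F_{j-1}$ are congruent to each other modulo $F_{j-1}$. Define $z_j$ and $\alpha_j$ as before. As a polynomial in $z_j$ over $\Sym F_{j-1}$,
\begin{equation}\label{eq:f}
	f_j = z_j^{d_j} - q_j z_j^{d_j - 2} + \cdots, \qquad q_j = \frac12 \sum_k (D_{jk} - z_j)^2.
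\end{equation}
In particular, $f_j = z_j^2 - \alpha_j^2/4$ if $d_j = 2$. The ring $R_j := \Sym F_j/(f_1, \dots, f_j)$ is a subring of $R$, and it is free over $R_{j-1}$ with basis $1, z_j, \dots, z_j^{d_j - 1}$. As $R$ has finite dimension, $f_1, \dots, f_n$ generate $I$ minimally.

\begin{lemma}\label{lem:square}
	The classes $z_j^2$ with $d_j \geq 3$ are linearly independent in $R$. If $\eta \in H$ and $\eta^2 \propto z_j^2$ for such a $j$, then $\eta$ is proportional to a center.
\end{lemma}
\begin{proof}
	These squares belong to the monomial basis of $R$. Write $\eta = r z_m + \delta$ with $r \neq 0$ and $\delta \in F_{m-1}$. Since $z_j^2 \in R_m$, we have $j \leq m$. Over $R_{m-1}$, the coefficient of $z_m$ is $2r\delta$ in $\eta^2$ and is zero in $z_j^2$. Hence $\delta = 0$.
\end{proof}

When $G$ is a power of a linear form, the next lemma is essentially the observation in \cite[Lemma~3.4]{HT}.

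\begin{lemma}\label{lem:poly}
	Let $G$ be a polynomial function on a $\Q$-vector space, and let $e$ be a vector with $\partial_e G \neq 0$. Counted with multiplicity, $G(p + te) - G(p)$ has at most two factors of the form $t - w(p)$ with $w$ a linear form. One is $t$, and the other, if it exists, satisfies $w(e) = -2$.
\end{lemma}
\begin{proof}
	Such a factor means that $G$ is invariant under $A \colon p \mapsto p + w(p)e$. On the line $p + \Q e$, this map is $s \mapsto (1 + w(e))s + w(p)$. For generic $p$, the restriction of $G$ to the line is not constant. The only rational affine maps preserving a nonconstant polynomial in one variable are the identity and at most one reflection. So either $w = 0$, or $w(e) = -2$ and $w$ is unique. In both cases $A$ is invertible. The $t$-derivative at $t = w(p)$ is $(\partial_e G) \circ A \neq 0$, so the factor is simple.
\end{proof}

\subsection{The last stage}
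Suppose that $R$ has a second tower structure, written with primes. Put $g = f'_n$ and $d = d'_n$. Let $\ell \in H^\vee$ be given by $\ker \ell = F'_{n-1}$ and $\ell(z'_n) = 1$, and let $\partial$ be the derivative in the direction $\ell$. A stage $i$ of the first structure is \emph{inert} if $\ell(D_{ik}) = 0$ for all $k$, and \emph{active} otherwise. By~\eqref{eq:f},
\begin{equation}\label{eq:df}
	\partial f_i = d_i \ell(z_i) z_i^{d_i - 1} - (\partial q_i) z_i^{d_i - 2} + \cdots, \qquad \partial^2 q_i = \sum_k \ell(D_{ik} - z_i)^2.
\end{equation}
Hence $i$ is inert if and only if $\ell(z_i) = 0$ and $\partial q_i = 0$.

Write $f_i = b_i g + \sum_{k<n} b_{ik} f'_k$ with homogeneous coefficients. Since $\partial f'_k = 0$ for $k < n$,
\begin{equation}\label{eq:principal}
	\partial f_i = b_i \, \partial g \quad \text{in } R.
\end{equation}
If $d_i < d$, then $b_i = 0$ and $i$ is inert. If $d_i = d$, then $b_i$ is the number $c_i := f_i(\ell)$. Expressing $g$ in terms of the $f_i$ and evaluating at $\ell$, we find
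\begin{equation}\label{eq:gcd}
	1 = \sum_{d_i = d} r_i c_i
\end{equation}
for some $r_i \in \Q$. When the two structures come from an isomorphism of integral cohomology rings, $\ell = \ell'_n$ and all $r_i$ and $c_i$ are integers.

Let $j$ be the smallest index with $\partial g \in R_j$. The class $\partial g$ is nonzero of degree $d - 1$. For $i > j$, equation~\eqref{eq:principal} shows that the coefficients of $\partial f_i$ over $R_{i-1}$ are multiples of $\partial g$. Comparing degrees in~\eqref{eq:df}, we obtain
\begin{equation}\label{eq:above}
	\ell(z_i) = 0 \ \text{ for } i > j, \quad \text{and these stages are inert if } d \geq 3.
\end{equation}

\begin{lemma}\label{lem:large}
	If $d \geq 3$, then $j$ is the only active stage, $d_j = d$, and $z_j \propto z'_n$.
\end{lemma}
\begin{proof}
	If $i$ is active and $d_i = d$, then $c_i \partial g = \partial f_i \in R_i \setminus R_{i-1}$ by~\eqref{eq:df}, so $i = j$. With~\eqref{eq:gcd} and~\eqref{eq:above}, this shows that $d_j = d$, that $c_j \neq 0$, and that any other active stage $i$ has $i < j$ and $d_i > d$.

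	Suppose such an $i$ exists, and choose it with $d_i$ minimal. There is a linear combination $\tilde f$ of $f'_1, \dots, f'_{n-1}$ such that $f_i - \tilde f \in (f_k \mid d_k < d_i)$. Let $U \subset H^\vee$ be defined by $D_{k1} = 0$ for all inert $k$. Then $\ell \in U$, and $f_j$ divides $f_i - \tilde f$ on $U$.

	As coordinates on $U$, take the tuple $p$ of the $z_k$ with $k < j$ active, together with $t = -D_{j1}/\ell(D_{j1})$. Write $\ell = (e, -1)$. On $U$ we have $f_i = G(p)$, where $G$ is a product of nonzero linear forms that do not all vanish at $e$. So $\partial_e G \neq 0$. The function $\tilde f$ is invariant under translation by $\ell$ and agrees with $f_i$ where $t = 0$. Thus $\tilde f = G(p + te)$. But $f_j$ is, up to a scalar, a product of $d \geq 3$ factors $t - w(p)$. This contradicts Lemma~\ref{lem:poly}.

	It follows that $F_{j-1} \subset F'_{n-1}$. Write $z_j = r z'_n + \delta$ with $r \neq 0$ and $\delta \in F'_{n-1}$. Over $R'_{n-1}$, the coefficient of $(z'_n)^{d-1}$ in the relation $f_j = 0$ is $d r^{d-1} \delta$ by~\eqref{eq:f}. Hence $\delta = 0$.
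\end{proof}

\begin{lemma}\label{lem:two}
	Suppose $d = 2$.
	\begin{enumerate}
		\item We have $z_j \propto z'_n$, and $\ell(z_i) = 0$ for all $i \neq j$.
		\item The degree $d_j$ is even, and $f_j$ is an even polynomial in $z_j$ over $R_{j-1}$.
		\item If $i \neq j$ is active and $d_i = 2$, then $\alpha_i \propto z_j$ and $c_i = -\ell(\alpha_i)^2/4$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Here $\partial g = 2z'_n$, so $z'_n \in F_j \setminus F_{j-1}$. The reflection $\sigma(\eta) = \eta - 2\ell(\eta) z'_n$ fixes each of $f'_1, \dots, f'_n$, so it acts trivially on $I/HI$. It also preserves $F_j$. Since the $f_k$ are minimal generators,
	\begin{equation}\label{eq:reflection}
		\sigma(f_i) - f_i \in (f_k \mid k \leq j, \ d_k < d_i) \subset \Sym F_j \quad \text{for } i \leq j.
	\end{equation}

	Suppose some $i < j$ is active, and choose it with $d_i$ minimal. Let $U \subset F_j^\vee$ be defined by $D_{k1} = 0$ for all inert $k < j$. Take as coordinates the tuple $p$ of the $z_k$ with $k < j$ active, and $t = -2z'_n$. Then $\ell = (e, -2)$, and $\sigma$ acts by $(p, t) \mapsto (p + te, -t)$. As before, $f_i = G(p)$ with $\partial_e G \neq 0$. By~\eqref{eq:reflection}, $f_j$ divides $G(p + te) - G(p)$ on $U$. Lemma~\ref{lem:poly} gives $d_j = 2$ and $f_j \propto t(t - w(p))$ with $w(e) = -2$. Hence $\sigma(f_j) = -f_j \neq 0$ on $U$. However,~\eqref{eq:reflection} gives $\sigma(f_j) = f_j$ when $d_j = 2$, a contradiction.

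	Therefore $\ell$ vanishes on $F_{j-1}$. Write $z_j = r z'_n + \delta$ with $\delta \in F_{j-1}$, so that $\sigma(z_j) = 2\delta - z_j$. By~\eqref{eq:reflection}, we have $f_j(2\delta - z) = f_j(z)$ in $R_{j-1}[z]$. The two leading coefficients show that $d_j$ is even and $\delta = 0$. Together with~\eqref{eq:above}, this proves (1) and (2). In (3) we have $\ell(\alpha_i) \neq 0$, and~\eqref{eq:principal} reads $-\ell(\alpha_i)\alpha_i/2 = 2c_i z'_n$.
\end{proof}

In both cases, $z_j \propto z'_n$ and $F'_{n-1}$ is spanned by the $z_i$ with $i \neq j$.

\subsection{Centers}
\begin{lemma}\label{lem:project}
	Suppose $d_k = d$ and $c_k \neq 0$. Let $\pi \colon H \to F'_{n-1}$ be the projection along any one factor $D$ of $f_k$. Then the products $\pi(f_i)$ with $i \neq k$ form a tower structure on $R'_{n-1}$, with centers $\pi(z_i)$.
\end{lemma}
\begin{proof}
	Since $c_k \neq 0$, we have $H = F'_{n-1} \oplus \Q D$. The images of the $f_i$ with $i \neq k$ form a tower structure on $R/(D)$. The map $R'_{n-1} \to R/(D)$ is onto, and both rings have dimension $(\dim R)/d$, so it is an isomorphism.
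\end{proof}

\begin{corollary}\label{cor:centers}
	The sets of lines $\{\Q z_i\}$ and $\{\Q z'_i\}$ coincide.
\end{corollary}
\begin{proof}
	If $d_j = d$, apply Lemma~\ref{lem:project} with $k = j$. Otherwise $d = 2$, and we apply it with some $k \neq j$ supplied by~\eqref{eq:gcd}. In that case $D = z_k \pm \alpha_k/2$ and $\alpha_k \propto z_j$, so $\pi(z_j) \propto z_k$. Either way, the new structure on $R'_{n-1}$ has centers proportional to the $z_i$ with $i \neq j$. Induction on $n$ finishes the proof.
\end{proof}

\section{Proof}\label{sec:proof}
From now on $B$ and $B'$ are Fano, and we identify their cohomology rings through $\phi$. We keep the notation $\ell = \ell'_n$ and $c_i$ of Section~\ref{sec:rational}. The reduction to a stable isomorphism rests on the next lemma.

\begin{lemma}\label{lem:key}
	Suppose $d'_n = d_j = 2$ and $z_j = \rho z'_n$. Then $\phi$ can be made $(n-1)$-stable by moves. If $\rho = \pm 1$, reordering suffices.
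\end{lemma}
\begin{proof}
	By Lemma~\ref{lem:two}, $\ell(z_i) = 0$ for $i \neq j$. So $\rho = \ell(x_j)$ is an integer and $c_j = \rho^2$. If $j$ is a top stage, then $\ell = \rho \ell_j$, and we only need to put $j$ last.

	Assume that $j$ is not a top stage. By~\eqref{eq:fano}, there is exactly one arrow $j \to k$, and $w_j(V_k) = 1$. Thus $\ell = \rho \ell_j$ on $F_{k-1}$, and
	\[
		0 = \ell(z_k) = \ell(x_k) - \rho/d_k.
	\]
	In particular $\rho \neq \pm 1$, which proves the last assertion. By~\eqref{eq:gcd}, some $i \neq j$ with $d_i = 2$ is active. Any such $i$ has $\alpha_i \propto z_j$, so $j \to i$ and $i = k$. Corollary~\ref{cor:tau} gives $\alpha_k = \pm z_j$, so $c_k = -\rho^2/4$, and~\eqref{eq:gcd} forces $\rho = \pm 2$. Hence $\tau(z'_n) = \pm z_k$. After composing with $\tau$, we are in the case $\rho = \pm 1$ with $k$ in place of $j$.
\end{proof}

\begin{theorem}\label{thm:main}
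	After finitely many moves, one of the following holds.
	\begin{enumerate}
		\item \label{one} $\phi$ is $(n-1)$-stable.
		\item \label{two} $\phi$ is $(n-2)$-stable, $d_n = d'_n = 2$, and $d_{n-1} = d'_{n-1}$ is even. The polynomial $f_{n-1}$ is even in $z_{n-1}$ over $R_{n-2}$. The classes $D_{n1}, D_{n2}$ can be named $u, v$ so that
		\[
			u - v = c z_{n-1}, \qquad u + v \propto z'_{n-1}, \qquad \{D'_{n1}, D'_{n2}\} = \pm\{u, -v\},
		\]
		where $c \in \{1, 2\}$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	Assume that~\eqref{one} cannot be reached.

\medskip
\noindent\textsf{\textbf{Step 1}: the last two stages of $B'$.}

	Let $h$ be any top stage of $B'$. We can put it last and apply Section~\ref{sec:rational}. If $d'_h \geq 3$, Lemmas~\ref{lem:large} and~\ref{lem:switch} give~\eqref{one}. So $d'_h = 2$ and $z'_h \propto z_{j(h)}$ for some $j(h)$, and $d_{j(h)} \geq 3$ by Lemma~\ref{lem:key}. Since $(\alpha'_h)^2 \propto z_{j(h)}^2$, Lemma~\ref{lem:square} and Corollary~\ref{cor:centers} give indices $m(h)$ and $b(h)$ with
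	\[
		\alpha'_h \propto z_{m(h)} \propto z'_{b(h)}.
	\]
	Here $m(h) \neq j(h)$, so $d_{m(h)} = 2$ by the independence in Lemma~\ref{lem:square}. If $d'_{b(h)} = 2$, then Corollary~\ref{cor:tau} for $B'$ makes $z'_h$ proportional to $z_{m(h)}$, and Lemma~\ref{lem:key} gives~\eqref{one}. Therefore $d'_{b(h)} \geq 3$. The map $h \mapsto b(h)$ is injective, because the classes $(z'_{b(h)})^2 \propto z_{j(h)}^2$ are linearly independent.

	The relation $\alpha'_h \propto z'_{b(h)}$ shows that $b(h) \to h$ in $B'$, and that $i \to h$ implies $i = b(h)$ or $i \to b(h)$. Let $b$ be the last stage of $B'$ that is not top, and let $b \to h$. Then $h$ is top. As $b(h)$ is not top, $b \to b(h)$ is impossible, so $b = b(h)$. Thus only one arrow leaves $b$, and we may reorder $B'$ so that $b = n-1$ and $h = n$.

\medskip
\noindent\textsf{\textbf{Step 2}: the last two stages of $B$.}

	Put $j = j(n)$ and $m = m(n)$. By Corollary~\ref{cor:centers}, $F'_{n-2}$ is spanned by the $z_i$ with $i \neq j, m$. By~\eqref{eq:gcd} and Lemma~\ref{lem:two}, some $k$ has $d_k = 2$, $c_k \neq 0$ and $\alpha_k \propto z_j$. Then $z_k^2 \propto (z'_{n-1})^2 \notin R'_{n-2}$, so $k = m$. Name the factors of $f_m$ as $u, v$ so that $u - v = c z_j$ with $c > 0$. Note that $c = \ell_j(u - v)$ is an integer.

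	Project along $u$ as in Lemma~\ref{lem:project}, and compare the resulting structure on $R'_{n-1}$ with that of $B'_{n-1}$. Since $d'_{n-1} \geq 3$ and $\pi(z_j) \propto z'_{n-1}$, Lemma~\ref{lem:large} shows that $d_j = d'_{n-1}$ and that
	\[
		D_{ir} \in F'_{n-2} + \Q u \quad \text{for all } i \neq j, m \text{ and all } r.
	\]
	The same holds with $v$ in place of $u$. As $u, v$ are independent modulo $F'_{n-2}$, these $D_{ir}$ lie in $F'_{n-2}$. By Lemma~\ref{lem:switch}, we may reorder $B$ so that $j = n-1$ and $m = n$. Then $\phi$ is $(n-2)$-stable. The evenness assertions are Lemma~\ref{lem:two}(2).

	Both $f_n$ and $f'_n$ are quadratic forms in $z_{n-1}, z_n$ that vanish in $R$. They are proportional, since $z_{n-1}^2$ and $z_{n-1}z_n$ are independent in $R$. Their factors are primitive integral classes and therefore agree up to sign. From $z'_n \propto u - v$ we get $\{D'_{n1}, D'_{n2}\} = \pm\{u, -v\}$, and so $u + v = \pm c' z'_{n-1}$ for a positive integer $c'$.

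	The lattice $H^2(B)/H^2(B_{n-2})$ has the two bases $(v, z_{n-1})$ and $(v, z'_{n-1})$. The index of the span of $u, v$ is therefore $c = c'$. Finally, $u + v = 2v + c z_{n-1}$ is divisible by $c$ in this lattice, so $c$ divides $2$.
\end{proof}

\begin{remark}
	Case~\eqref{two} does occur. For the blow-up of $\CP^{2m}$ at a point, with $m \geq 2$, take the automorphism that fixes the hyperplane class and negates the exceptional class.
\end{remark}

Next we compare bundles along the last stage. The use of exponentials below, as well as the exception in rank four, appears in \cite[Lemmas~3.7 and~3.10]{HT} for towers with all $d_j \geq 3$.

\begin{lemma}\label{lem:coeff}
	Put $x = x_n$ and $d = d_n$. Let $E = \bigoplus_a E_a \otimes \gamma^{ax}$ and $E' = \bigoplus_a E'_a \otimes \gamma^{ax}$, where $E_a$ and $E'_a$ are split over $B_{n-1}$. Suppose that $\ch E = \ch E'$, that $w_n(E) \leq d-1$, and that $w_n \leq d-1$ on $E'$ or on its dual. Then one of the following holds.
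	\begin{enumerate}
		\item $\ch E_a = \ch E'_a$ for all $a$.
		\item $d = 3$ and, after tensoring both bundles by the same line bundle,
		\[
			E = \C \oplus (E_2 \otimes \gamma^{2x}), \qquad E' = (E'_1 \otimes \gamma^{x}) \oplus \Lambda^3 W_n,
		\]
		where $\ch E_2 = \ch \Lambda^2 V_n$ and $\ch E'_1 = \ch V_n$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For any $d$ distinct integers $a$, the classes $e^{ax}$ restrict to a basis of $\Q[x]/(x^d)$, by the Vandermonde determinant. Hence they form a basis of $R_n$ over $R_{n-1}$. Let $P(T) = \sum_a (\rk E_a - \rk E'_a) T^a$. If $P = 0$, then the same exponents $a$ occur in $E$ and $E'$. There are at most $d$ of them, and (1) follows.

	Let $P \neq 0$. Restriction to a fiber shows that $(1 - T)^d$ divides $P$. By Descartes' rule of signs, the coefficients of $P$ change sign at least $d$ times. Put $s = \lfloor d/2 \rfloor$. One of $E$ and $E'$ then has $s + 1$ exponents with consecutive gaps at least $2$, so
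	\[
		s(s+1) = 2 + 4 + \dots + 2s \leq d - 1 \leq 2s.
	\]
	Thus $d = 3$. Each bundle now has exactly two exponents, which differ by $2$, and the two pairs interlace. The lower exponent of $E$ has multiplicity one, so $P = T^a(1 - T)^3$. After tensoring, $a = 0$ and $E_0 = \C$. Subtract from $\ch E - \ch E' = 0$ the identity
	\[
		\sum_{i=0}^3 (-1)^i \ch(\Lambda^i V_n) e^{ix} = \prod_k (1 - e^{D_{nk}}) = 0.
	\]
	Only $e^x$, $e^{2x}$ and $e^{3x}$ remain, so their coefficients vanish. This is (2).
\end{proof}

\begin{definition}
	A split bundle over $B$ is \emph{admissible} if it is the image, under a graded ring isomorphism, of a small bundle over some Fano generalized Bott manifold.
\end{definition}
Admissibility is preserved by tensoring with a line bundle. It is also preserved by taking duals, through the automorphism $-1$. We prove the following two statements together.

\begin{itemize}
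	\item[$(\mathrm{R}_n)$] Theorem~\ref{thm:scr} holds for towers of height $n$.
	\item[$(\mathrm{S}_n)$] Over a Fano generalized Bott manifold of height $n$, admissible bundles with the same Chern character are isomorphic.
\end{itemize}

\begin{lemma}\label{lem:bundle}
	If $(\mathrm{R}_n)$ holds and $(\mathrm{S}_k)$ holds for all $k < n$, then $(\mathrm{S}_n)$ holds.
\end{lemma}
\begin{proof}
	Let $E$ and $E'$ be admissible over $B$ with $\ch E = \ch E'$. By $(\mathrm{R}_n)$, we may assume that $E$ is small for $B$ and that $E'$ is small for $B'$. Moves are realizable and preserve smallness, so we may also assume one of the two cases of Theorem~\ref{thm:main}.

\medskip
\noindent\textsf{\textbf{Case 1}: $\phi$ is $(n-1)$-stable.}

	Here $d'_n = d_n$ and $\ell'_n = \pm \ell_n$, so Lemma~\ref{lem:coeff} applies. All $E_a$ and $E'_a$ are admissible by Lemma~\ref{lem:small}. In the first alternative, $(\mathrm{S}_{n-1})$ gives $E_a \cong E'_a$ for all $a$. In the second, $V_n$ and $\Lambda^2 V_n = V_n^\ast \otimes \Lambda^3 V_n$ are admissible as well. Then $(\mathrm{S}_{n-1})$ gives $E \cong \C \oplus \Lambda^2 W_n$ and $E' \cong W_n \oplus \Lambda^3 W_n$, and Lemma~\ref{lem:twist}(2) applies.

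\medskip
\noindent\textsf{\textbf{Case 2}: $\phi$ is as in Theorem~\ref{thm:main}\eqref{two}.}

	Write each root as $au + bv + \eta$ with $\eta \in F_{n-2}$, and call $a$ its \emph{row} and $b$ its \emph{column}. The ring $H^\ast(B)/(v)$ is identified with both $H^\ast(B_{n-1})$ and $H^\ast(B'_{n-1})$, in an $(n-2)$-stable way. By Lemma~\ref{lem:small}(2), the images of $E$ and $E'$ are small for $B_{n-1}$ and $B'_{n-1}$ respectively. On the image of a root in row $a$, the value of $\ell_{n-1}$ is $ca$. As $d_{n-1}$ is even, the first alternative of Lemma~\ref{lem:coeff} holds for these images. By Lemma~\ref{lem:small}(1) and $(\mathrm{S}_{n-2})$, the parts of $E$ and $E'$ in a given row, reduced modulo $v$ and tensored by a common line bundle, are isomorphic bundles over $B_{n-2}$. The same is true for columns, reduced modulo $u$.

	The numbers $a$ and $b$ lie either both in $\Z$ or both in $\frac12 + \Z$. We treat these two kinds of roots separately, and after tensoring we may assume $a, b \in \Z$. Put $C[a,b] := C \otimes \gamma^{au + bv}$, and write $E = \bigoplus E_{ab}[a,b]$ and $E' = \bigoplus E'_{ab}[a,b]$ with $E_{ab}, E'_{ab}$ split over $B_{n-2}$. We have shown that
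	\begin{equation}\label{eq:margins}
		\bigoplus_b E_{ab} \cong \bigoplus_b E'_{ab} \ \text{ for all } a, \qquad \bigoplus_a E_{ab} \cong \bigoplus_a E'_{ab} \ \text{ for all } b.
	\end{equation}
	Lemma~\ref{lem:twist}(1) gives, for any bundle $C$,
	\begin{equation}\label{eq:exchange}
		C[a,b] \oplus C[a',b'] \cong C[a,b'] \oplus C[a',b].
	\end{equation}

	On a root, $\ell_n$ equals $a + b$ and $\ell'_n$ equals $\pm(a - b)$. By smallness, all roots of $E$ but at most one lie on a line $a + b = \kappa$. All roots of $E'$ but at most one lie on a line $a - b = \kappa'$, and after tensoring we may take $\kappa' = 0$. Put $\bar a = \kappa - a$ and partition $\Z$ into the sets $K = \{a, \bar a\}$. Let $E_K$ and $E'_K$ be the parts of $E$ and $E'$ lying in the square $K \times K$. Each bundle has at most one summand outside all these squares, which we call \emph{stray}.

	Suppose that no stray summand has its row or column in $K$. We claim that $E_K \cong E'_K$. If $a = \bar a$, this is~\eqref{eq:margins}. Otherwise $E$ misses a diagonal position of the square, and $E'$ misses an antidiagonal position. These two positions share a row or a column, so by symmetry we may assume $E_{aa} = E'_{a\bar a} = 0$. Put $C = E_{a\bar a}$. Then~\eqref{eq:margins} gives
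	\[
		E'_{aa} \cong C, \qquad E_{\bar a a} \cong C \oplus E'_{\bar a a}, \qquad E'_{\bar a \bar a} \cong C \oplus E_{\bar a \bar a}.
	\]
	Applying~\eqref{eq:exchange} to $C[a,\bar a] \oplus C[\bar a, a]$ proves the claim. If there is no stray summand, we are done.

	Now suppose there is one. For each $K$, add up the Chern characters of the rows in $K$ in~\eqref{eq:margins} and subtract those of the columns in $K$. The result is the same for $E$ and $E'$, and only stray summands contribute to it. It follows that $E$ and $E'$ have stray summands $L[a_0, b_0]$ and $L[a_1, b_1]$ with the same line bundle $L$, where $a_0, a_1 \in K_1$ and $b_0, b_1 \in K_2$ for some $K_1 \neq K_2$. We show that
	\begin{equation}\label{eq:stray}
		E_{K_1} \oplus L[a_0, b] \cong E'_{K_1} \oplus L[a_1, b] \quad \text{for every } b.
	\end{equation}
	Put $a = a_0$ and $C = E_{a\bar a}$. The columns in $K_1$ give $E'_{\bar a \bar a} \cong C$ and $E'_{aa} \cong E_{\bar a a}$, which settles the case $a = \bar a$. Let $a \neq \bar a$. If $a_1 = a$, row $\bar a$ gives $E_{\bar a a} \cong C$, and we apply~\eqref{eq:exchange} once. If $a_1 = \bar a$, row $a$ gives $E'_{aa} \cong C \oplus L$. Then~\eqref{eq:stray} reads
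	\[
		C[a,\bar a] \oplus C[\bar a,a] \oplus L[\bar a,a] \oplus L[a,b] \cong C[a,a] \oplus C[\bar a,\bar a] \oplus L[a,a] \oplus L[\bar a,b],
	\]
	and we apply~\eqref{eq:exchange} twice.

	Exchanging rows and columns, we also get $E_{K_2} \oplus L[a_1, b_0] \cong E'_{K_2} \oplus L[a_1, b_1]$. Combining this with~\eqref{eq:stray} for $b = b_0$, and with the claim for all other $K$, gives $E \cong E'$.
\end{proof}

\begin{lemma}\label{lem:symplectic}
	Assume $(\mathrm{S}_k)$ for all $k < n$. Let $E$ be a small bundle of even rank over $B$, and let $L$ be a line bundle with $\ch E = \ch(E^\ast \otimes L)$. Then $E$ is symplectic with values in $L$.
\end{lemma}
\begin{proof}
	We use induction on $n$, the case of a point being clear. Write $L = L_0 \otimes \gamma^{\kappa x_n}$ with $L_0$ over $B_{n-1}$, and apply Lemma~\ref{lem:coeff} to $E' = E^\ast \otimes L$.

	In the first alternative, $(\mathrm{S}_{n-1})$ gives $E_a \cong E_{\kappa - a}^\ast \otimes L_0$ for all $a$. Let $A$ be the part of $E$ with exponents $a < \kappa/2$. Then
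	\[
		E \cong A \oplus (A^\ast \otimes L) \oplus (E_{\kappa/2} \otimes \gamma^{\kappa x_n/2}),
	\]
	where the last term is absent for odd $\kappa$. The sum of the first two terms is symplectic. The bundle $E_{\kappa/2}$ is small of even rank, so it is symplectic with values in $L_0$ by induction.

	In the second alternative, $(\mathrm{S}_{n-1})$ shows that $E$ is isomorphic to $\C \oplus \Lambda^2 W_n$ tensored by a line bundle. It is symplectic by Lemma~\ref{lem:twist}(2), and the values lie in $L$ because $c_1(E) = 2c_1(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scr}]
	The statements $(\mathrm{R}_0)$ and $(\mathrm{S}_0)$ are trivial. By Lemma~\ref{lem:bundle}, it is enough to deduce $(\mathrm{R}_n)$ from $(\mathrm{R}_k)$ and $(\mathrm{S}_k)$ for $k < n$. Since moves are realizable, we may assume one of the two cases of Theorem~\ref{thm:main}.

	In case~\eqref{two}, the class $2z_{n-1}$ is integral. The evenness of $f_{n-1}$ says that $\ch V_{n-1} = \ch(V_{n-1}^\ast \otimes L)$ for $L = \gamma^{2z_{n-1} - 2x_{n-1}}$. So $V_{n-1}$ is symplectic by Lemma~\ref{lem:symplectic}. Lemma~\ref{lem:swap} realizes the automorphism that fixes $F_{n-2}$ and $u$ and negates $v$. It takes $z'_{n-1}$ to a multiple of $z_{n-1}$, so composing with it brings us to case~\eqref{one}.

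	In case~\eqref{one}, after composing with $-1$ if necessary, we have $\ell'_n = \ell_n$. Put $V' = \bigoplus_k \gamma^{D'_{nk} - x_n}$. This bundle is small over $B'_{n-1}$, and $B' = \PP(V')$ with $\mathcal{O}(1) = \gamma^{x_n}$. The class $x_n$ satisfies only one monic equation of degree $d_n = d'_n$ over $H^\ast(B_{n-1})$, so $V_n$ and $V'$ have the same Chern classes. By $(\mathrm{R}_{n-1})$, the restriction of $\phi$ comes from a diffeomorphism $\Phi_0 \colon B'_{n-1} \to B_{n-1}$. By $(\mathrm{S}_{n-1})$, we have $V' \cong \Phi_0^\ast V_n$. The resulting diffeomorphism $\PP(V') \to \PP(V_n)$ induces $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c1}]
	We first recall why $X$ is a generalized Bott manifold (cf.~\cite{CPS}). The complete intersection $H^\ast(X; \Q)$ is the quotient of the Stanley--Reisner ring of the fan by a regular sequence. So the Stanley--Reisner ring is a complete intersection, which means that the primitive collections are pairwise disjoint. By \cite[Corollary~4.4]{Bat91}, a toric manifold with this property is a generalized Bott manifold. Write $X = B'$. The first assertion is now Theorem~\ref{thm:scr}.

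	Suppose that $c_1(B) = c_1(B')$. We show by induction on $n$ that, after reordering, the multisets $\{D_{ik}\}_k$ and $\{D'_{ik}\}_k$ agree for every $i$. This gives an isomorphism of towers inducing $\phi$.

	Corollary~\ref{cor:centers} and the equality $\sum d_i z_i = \sum d'_i z'_i$ give $d'_n z'_n = d_j z_j$ for some $j$. If $d'_n \geq 3$, then $d_j = d'_n$ by Lemma~\ref{lem:large}. If $d'_n = 2$, then $\ell(x_j) = \ell(z_j) = 2/d_j$ is an integer, so $d_j = 2$. By Lemmas~\ref{lem:large} and~\ref{lem:switch} in the first case and Lemma~\ref{lem:key} in the second, reordering alone makes $\phi$ an $(n-1)$-stable isomorphism with $z_n = z'_n$. Its restriction preserves $c_1$, so the first $n-1$ stages agree by induction.

	The bundles $V_n$ and $V'$ of the previous proof are now small over the same tower and have the same Chern character. The second alternative of Lemma~\ref{lem:coeff} cannot occur for two bundles that are small over the same tower, because there $w_n(E') = 6 > 2$. Applying Lemmas~\ref{lem:coeff} and~\ref{lem:small} down the tower, we conclude that $V_n$ and $V'$ have the same roots. Hence the last stages agree as well.
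\end{proof}

\end{document}
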